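# Sharp global stability thresholds for McKean–Vlasov equations on networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuehn and Wöhrer proved that the uniform state of the graphop McKean–Vlasov equation is globally exponentially stable for small coupling. We enlarge their range of couplings by the factor π and improve their decay rate. The new threshold and rate are optimal on every network and in every dimension. For even potentials we prove a second optimal criterion, which involves no derivatives of the potential. For a class containing the Kuramoto and Doi–Onsager models, global stability holds exactly up to the linear threshold. The same method proves, for bounded potentials, a uniqueness conjecture of Mun and Rosenzweig. The main tool is a sharp Pinsker inequality for convolutions.

## 1. Setting and results

### 1.1 Setting

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ carry its Haar probability measure $m$. Densities, norms, convolutions, the pairing $\langle\cdot,\cdot\rangle$ and the Fourier coefficients $\hat u(k)=\int u\,e^{-ik\cdot x}dm$ all refer to $m$. The uniform density is therefore $1$. Write
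$$\operatorname{osc}V=\operatorname{ess\,sup}V-\operatorname{ess\,inf}V,\qquad \|V\|_{\rm Lip}=\max(\|V\|_\infty,\|\nabla V\|_\infty).$$

Let $(\Omega,\mu)$ be a standard Borel probability space, with $L^2$ pairing $(\cdot,\cdot)$. A *graphop* is a bounded, symmetric, positivity preserving operator $A:L^\infty(\mu)\to L^1(\mu)$. We assume $A\ne0$. By [BS] there is a finite symmetric measure $\nu(d\xi,d\eta)=\mu(d\xi)\nu_\xi(d\eta)$ with $Af(\xi)=\int f\,d\nu_\xi$. Put $\deg=A1$ and
$$\|A\|=\sup\{(Af,f):f\in L^\infty(\mu),\ \|f\|_2=1\}\in(0,\infty].$$
This is the numerical radius $n(A)$ of [KW]. It equals the $L^2$ operator norm, because $A$ is symmetric and $|(Af,f)|\le(A|f|,|f|)$.

A *state* is a measurable family $\rho=(\rho_\xi)_{\xi\in\Omega}$ of probability densities. Let $\kappa>0$, and let $D$ be a nonconstant Lipschitz potential, normalized by $\int D\,dm=0$. The equation is
$$\partial_t\rho_\xi=\Delta\rho_\xi-\operatorname{div}(\rho_\xi\nabla\Phi[\rho]_\xi),\qquad \Phi[\rho]_\xi=-\kappa\int D*\rho_\eta\,\nu_\xi(d\eta).\tag{1}$$
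This is the equation of [KW] with side length $L=2\pi$. For general $L$, put $\lambda=4\pi^2/L^2$, replace $\Delta D$ by $\Delta D/\lambda$, and multiply all rates by $\lambda$.

Let $H(\sigma)=\int\sigma\log\sigma\,dm$. A bar denotes the average over the network, so $\bar H(\rho)=\int H(\rho_\xi)\,d\mu$.

A *solution* is a measurable family of states $\rho(t)$ with $\bar H(\rho(0))<\infty$ such that, for a.e. $\xi$, $\rho_\xi\in C([0,\infty);L^1)$ satisfies (1) in distributions. We say that (1) is *globally exponentially stable* (GES) with rate $c>0$ if there is $C$ such that every solution satisfies
$$\bar H(\rho(t))\le Ce^{-ct}\bar H(\rho(0)).$$

### 1.2 Previously known results

The main theorem of Kuehn and Wöhrer [KW] assumes $D\in W^{2,\infty}$ and $\kappa\|A\|\|\Delta D\|_\infty<\frac12$. It gives GES with $C=1$ and rate
$$1-2\kappa\|A\|\|\Delta D\|_\infty.$$
It extends the complete-graph result of Carrillo, Gvalani, Pavliotis and Schlichting [CGPS, Proposition 3.1]. Inserting the sharp log-Sobolev constant into these proofs raises $\frac12$ to $1$. We know of no stronger global result for general potentials and graphops. The case $\|A\|=\infty$ is left open in [KW].

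The linear stability threshold on networks is computed in [GJKM, BPZ]. For the cosine potential, global stability up to this threshold is known on the complete graph [GPP]. Bauerschmidt and Bodineau [BB] proved a related spectral criterion for the log-Sobolev inequality of finite spin systems.

For multimodal potentials on the circle and the complete graph, Mun and Rosenzweig [MR, Theorem 1.1] study the free energy $H(\rho)-K\langle\rho,W*\rho\rangle$. They assume that $W$ is even and $2\pi/n$-periodic, with $2\hat W(n)=1$ and $2\hat W(k)\le n/k$. They prove that $1$ is the unique *minimizer* for $K\le1$, and the unique *critical point* for $K\le\frac12$. They conjecture that it is the unique critical point for all $K\le1$. Global stability requires this stronger kind of uniqueness.

### 1.3 New results

**Theorem 1 (optimal criteria).** Let $\|A\|<\infty$.

**(a)** If $\Delta D\in L^\infty$, every solution satisfies
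$$\bar H(\rho(t))\le e^{-\alpha t}\bar H(\rho(0)),\qquad \alpha=2-\frac2\pi\,\kappa\|A\|\operatorname{osc}(\Delta D).$$

**(b)** If $D$ is even and $\kappa\|A\|\operatorname{osc}D<\pi$, then (1) is GES.

**(c)** Both statements are optimal for every $d$ and every $A$. If $\Delta D=\operatorname{sign}\cos x_1$, then (1) is GES if and only if $\alpha>0$, and no rate above $\alpha$ is possible, whatever the prefactor. In (b), $\pi$ cannot be replaced by a larger number, even for smooth $D$.

In the units of [KW], part (a) gives the following threshold and rate:
$$\kappa<\frac{2\pi^3}{L^2\|\Delta D\|_\infty\,n(A)},\qquad \frac{8\pi^2}{L^2}-\frac4\pi\kappa\|\Delta D\|_\infty\,n(A).$$
The threshold is $\pi$ times that of [KW]. The gain in (b) is unbounded. For $D=-\cos(Nx_1)$ it allows $\kappa\|A\|<\pi/2$, whereas [KW] requires $\kappa\|A\|<1/(2N^2)$. To our knowledge, (a) and (b) are new even for the complete graph.

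The next theorem uses the individual Fourier modes. For $k\in\mathbb Z^d\setminus\{0\}$ and $p\in\{1,2\}$, define
$$\theta_k=\sup_{f\in L^\infty(\mu),\ \|f\|_2=1}\big(-\kappa\operatorname{Re}\hat D(k)\,(Af,f)\big),\qquad \Theta_p=\max_{1\le i\le d}\ \sup_{l\ge1}\ l^p\sum_{k:\,k_i=l}\theta_k^+ .$$

**Theorem 2 (Fourier criteria and converses).**

**(a)** Let $A$ be any graphop, possibly with $\|A\|=\infty$. If $\Delta D\in L^\infty$ and $\Theta_2<1$, every solution satisfies $\bar H(\rho(t))\le e^{-2(1-\Theta_2)t}\bar H(\rho(0))$.

**(b)** Let $\|A\|<\infty$, and let $D$ be even and $2\pi/n$-periodic in each variable, for some integer $n\ge1$. If $\Theta_1<n$, then (1) is GES.

**(c)** If $\|A\|<\infty$ and (1) is GES with rate $c$, then $c\le2|k|^2(1-\theta_k)$ for all $k\ne0$.

**(d)** Let $D$ be even, and let $\theta_k>1$ for some $k$. If $\deg\in L^2(\mu)$, there are initial states arbitrarily close to $1$ in $L^\infty$ from which every solution has $\inf_t\bar H(\rho(t))>0$. If $A$ has a kernel in $L^1(\mu\otimes\mu)$, there is a nonuniform stationary solution.

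**Corollary 3 (exact thresholds).** Let $d=1$ and $\|A\|<\infty$. Let $D$ be even and $2\pi/n$-periodic, and put $a_k=-\hat D(k)$. Assume $a_n>0$ and $k|a_k|\le na_n$ for all $k\ge1$. If $A$ is positive semidefinite, $ka_k\le na_n$ suffices. Then
$$\text{(1) is GES}\iff\kappa\,a_n\|A\|<1.$$

*Proof.* The hypotheses give $\theta_n=\kappa a_n\|A\|$ and $\Theta_1=n\theta_n$. Apply Theorem 2(b) and (c). ∎

Here are some examples.

- For the Kuramoto potential $-\cos x$, the exact condition is $\kappa\|A\|<2$, compared with $\frac12$ in [KW]. By Theorem 2(a) and (c), the optimal rate is $2-\kappa\|A\|$.
- For the Doi–Onsager potential $|\sin x|$ we have $a_{2l}=2/(\pi(4l^2-1))$. The exact condition is $\kappa\|A\|<3\pi/2$.
- Corollary 3 also covers the noisy transformer and Hegselmann–Krause potentials in the parameter ranges where [MR] verify the coefficient condition.

Theorem 2 also decides the power-law graphons $(1-\gamma)^2(\xi\eta)^{-\gamma}$ with $\frac12\le\gamma<1$, which [KW] could not treat. They are positive semidefinite and have $\|A\|=\infty$. Let $D$ be even with $\Delta D\in L^\infty$. If $\hat D\ge0$, then $\Theta_2=0$, and every solution decays at rate $2$ for every $\kappa$. Otherwise some $\theta_k$ is infinite, and global stability fails for every $\kappa>0$.

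**Theorem 4 (uniqueness of critical points).** Let $V\in L^\infty(\mathbb T)$ be even and $2\pi/n$-periodic, with $k\hat V(k)\le n$ for all $k\ge1$. Then $\rho=1$ is the only density satisfying $\rho=e^{V*\rho}/\int e^{V*\rho}dm$.

Taking $V=2KW$ proves the conjecture of [MR] for all bounded $W$, including the endpoint $K=1$.

Theorem 1 rests on the following inequality. Let $J(\rho)=\int(\rho-1)\log\rho\,dm$ be the symmetrized relative entropy.

**Theorem 5 (Pinsker inequality for convolutions).** Let $\Psi=2H$ or $\Psi=J$. For all densities $\rho,\sigma$ on $\mathbb T^d$ with finite $\Psi$,
$$\|\rho*\sigma-1\|_1\le\frac2\pi\sqrt{\Psi(\rho)\Psi(\sigma)}.$$

The inequalities of Young and Pinsker give the constant $1$. The constant $2/\pi$ is optimal: for $\rho=\sigma=1+\varepsilon\cos x_1$ the left side is $\varepsilon^2/\pi$, and $\Psi\sim\varepsilon^2/2$.

## 2. Preliminaries

Call a density *regular* if it lies in $H^1$ and is bounded above and below by positive constants. Let $|\partial_i|$ be the Fourier multiplier $|k_i|$. Set
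$$\Lambda_0=\mathrm{Id},\qquad\Lambda_1=\sum_i|\partial_i|,\qquad\Lambda_2=-\Delta,\qquad I_p(\sigma)=\langle\sigma-1,\Lambda_p\log\sigma\rangle.$$
Thus $I_0=J$, and $I_2$ is the Fisher information. We use three standard facts.

- **Pinsker's inequality:** $\|\rho-\sigma\|_1^2\le2H(\rho|\sigma)$, where $H(\rho|\sigma)=\int\rho\log(\rho/\sigma)\,dm$. Hence $\|\rho-1\|_1^2\le\Psi(\rho)$ for both choices of $\Psi$.
- **The log-Sobolev inequality** $2H\le I_2$ on $\mathbb T^d$, from [EY] and tensorization.
- **The Holley–Stroock lemma** [HS]: if $\sigma\propto e^\phi$ and $\|\phi\|_\infty\le M$, then $2H(\rho|\sigma)\le e^{2M}\int\rho|\nabla\log(\rho/\sigma)|^2dm$.

For a family $u=(u_\xi)$, put $\|u\|_{2,1}^2=\int\|u_\xi\|_1^2\,d\mu$. The map $\Phi$ is linear and $\Phi[1]=0$. Moreover
$$\|\Phi[u]_\xi\|_{\rm Lip}\le\kappa\|D\|_{\rm Lip}\int\|u_\eta\|_1\,\nu_\xi(d\eta).$$
If $\|A\|<\infty$, this gives
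$$\int\|\Phi[u]_\xi\|_{\rm Lip}^2\,d\mu\le b^2\|u\|_{2,1}^2,\qquad b:=\kappa\|A\|\|D\|_{\rm Lip}.\tag{2}$$

**The linear equation.** For a.e. $\xi$, (1) has the form $\partial_t\rho=\Delta\rho-\operatorname{div}(\rho v)$ with a bounded drift $v$. We recall the standard theory of this equation (see [Ar] for regularity and positivity). The solution is unique, is continuous and positive for $t>0$, and lies in $L^2_{\rm loc}((0,\infty);H^1)$. The chain rule then gives
$$H(\rho(t))+\int_s^tI_2(\rho)\,dr=H(\rho(s))+\int_s^t\!\!\int\nabla\rho\cdot v\,dm\,dr.\tag{3}$$
If $H(\rho(0))<\infty$, this extends to $s=0$. Indeed, smoothing the initial datum gives $H(\rho(t))\le H(\rho(0))+t\|v\|_\infty^2/4$, and $H$ is lower semicontinuous.

**Well-posedness when $\|A\|<\infty$.** By Girsanov's theorem and Pinsker's inequality, two linear solutions with the same datum and drifts $v,\tilde v$ satisfy
$$\|\rho(t)-\tilde\rho(t)\|_1^2\le\tfrac12\int_0^t\|v-\tilde v\|_\infty^2\,ds.$$
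Together with (2), this makes the Picard iteration for (1) converge in $L^2(\mu;C([0,T];L^1))$. Gronwall's lemma gives uniqueness. When $\|A\|=\infty$, we make no general existence claim, and our statements apply to every solution.

**Dissipation identities.** Define
$$B_p(\rho)=\int\langle\rho_\xi-1,\Lambda_p\Phi[\rho]_\xi\rangle\,d\mu=-\kappa\iint\langle\rho_\xi-1,(\Lambda_pD)*(\rho_\eta-1)\rangle\,d\nu .$$
The free energy and its dissipation are
$$\mathcal F=\bar H-\tfrac12B_0,\qquad \mathcal D=\int\mathcal D_\xi\,d\mu,\qquad\mathcal D_\xi=\int\rho_\xi\,|\nabla\log\rho_\xi-\nabla\Phi[\rho]_\xi|^2\,dm.$$

**Lemma 6.** Along a solution, the following identities hold in integrated form on $[0,\infty)$, with all terms locally integrable.

(i) If $\Delta D\in L^\infty$, then $\bar H'=-\bar I_2+B_2$.

(ii) If $\deg\in L^2(\mu)$ and $D$ is even, then $\bar H'=-\bar I_2+\iint\nabla\rho\cdot\nabla\Phi\,dm\,d\mu$ and $\mathcal F'=-\mathcal D$.

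*Proof.* (i) The last integrand in (3) equals $\langle\rho_\xi-1,-\Delta\Phi_\xi\rangle$. It is bounded by a constant times $\deg(\xi)$, which is integrable. So (3) can be integrated in $\xi$.

(ii) By (3) and Young's inequality,
$$\int_0^tI_2(\rho_\xi)\,dr\le2H(\rho_\xi(0))+t\kappa^2\|\nabla D\|_\infty^2\deg(\xi)^2.$$
Hence $\bar I_2$ and $\mathcal D$ are locally integrable, and the first identity follows. In terms of the flux $w_\xi=\rho_\xi\nabla\Phi_\xi-\nabla\rho_\xi$, it reads $\bar H'=\iint w\cdot\nabla\log\rho$.

Since $D$ is even,
$$\frac d{dt}\langle\rho_\xi,D*\rho_\eta\rangle=\langle w_\xi,\nabla D*\rho_\eta\rangle+\langle w_\eta,\nabla D*\rho_\xi\rangle.$$
We have $\|w_\xi\|_1\le\mathcal D_\xi^{1/2}$ and $\iint\mathcal D_\xi^{1/2}d\nu\le\|\deg\|_2\mathcal D^{1/2}$. So Fubini's theorem applies, and the symmetry of $\nu$ gives $\frac12B_0'=\iint w\cdot\nabla\Phi$. Subtracting gives $\mathcal F'=-\mathcal D$. ∎

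## 3. The convolution inequality

The proof uses rearrangement to bound the convolution by the signed areas of two plane curves. An anisotropic isoperimetric inequality then bounds each area. We need two classical results.

**Rearrangement on the circle** (Friedberg–Luttinger [FL], Baernstein [Ba]). For nonnegative measurable $f,g,h$ on $\mathbb T$,
$$\langle h,f*g\rangle\le\langle h^\#,f^\#*g^\#\rangle,$$
where $\#$ denotes the symmetric decreasing rearrangement on $[-\pi,\pi]$.

**Wulff's inequality** (a consequence of Brunn–Minkowski; see [Ga]). Let $S\subset\mathbb R^2$ be a convex body containing $0$, with support function $h_S$. Every bounded polygonal set $U$, with outer normal $\mathbf n$, satisfies
$$\int_{\partial U}h_S(\mathbf n)\,ds\ge2\sqrt{|S||U|}.$$

We first extend Wulff's inequality to curves with self-intersections.

**Lemma 7.** Let $\gamma=(F,G):\mathbb T\to\mathbb R^2$ be Lipschitz, with signed area $\mathcal A=\int_0^{2\pi}FG'\,dx$. Then
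$$\int_0^{2\pi}h_S(\gamma')\,dx\ge2\sqrt{|S||\mathcal A|}.$$

*Proof.* Replacing $\gamma(x)$ by $-\gamma(-x)$ preserves the left side and reverses the sign of $\mathcal A$. So assume $\mathcal A>0$. Both sides are continuous under $W^{1,1}$ convergence, so we may assume that $\gamma$ is a polygon in general position.

Let $\omega$ be its winding number, so that $\mathcal A=\int_{\mathbb R^2}\omega$. Put $U_l=\{\omega\ge l\}$ for $l\ge1$. Crossing an edge from right to left increases $\omega$ by one. Therefore the positively oriented boundaries of the sets $U_l$ are essentially disjoint parts of $\gamma$, with the orientation of $\gamma$.

Apply Wulff's inequality to each $U_l$, with $S$ rotated by $-\pi/2$ to pass from normals to tangents. Since $h_S\ge0$,
$$\int_0^{2\pi} h_S(\gamma')\,dx\ge2\sqrt{|S|}\sum_l\sqrt{|U_l|}\ge2\sqrt{|S|\textstyle\sum_l|U_l|}\ge2\sqrt{|S|\mathcal A}.\qquad∎$$

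Write $\Psi(1+f)=\int j(f)\,dm$, where
$$j(s)=2[(1+s)\log(1+s)-s]\qquad\text{or}\qquad j(s)=s\log(1+s).$$
Both functions are convex and nonnegative on $(-1,\infty)$. The conjugate $j^*(y)=\sup_{s>-1}(ys-j(s))$ is finite, convex and nonnegative. It vanishes at $0$ and tends to infinity as $|y|\to\infty$.

**Lemma 8.** Let $1+f$ and $1+g$ be densities on $\mathbb T$, bounded above and away from zero, and let $F'=f$. Then
$$|\langle F,g\rangle|\le\sqrt{\Psi(1+f)\Psi(1+g)}.$$

*Proof.* **Step 1: the sublevel sets of $j^*$.** Let $u>0$ and $0<v<1$. Consider the density equal to $1+u$ on a set of measure $v/(u+v)$, and to $1-v$ elsewhere. For it, Pinsker's inequality reads
$$\frac{j(u)}u+\frac{j(-v)}v\ge\frac{4uv}{u+v}.$$
For $s>0$, the set $\{j^*\le s\}$ is the interval with endpoints $-\inf_v\frac{j(-v)+s}{v}$ and $\inf_u\frac{j(u)+s}{u}$. Hence
$$|\{j^*\le s\}|\ge\inf_{u,v}\Big(\frac{4uv}{u+v}+s\,\frac{u+v}{uv}\Big)\ge4\sqrt s=|\{y:y^2/4\le s\}|.\tag{4}$$

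**Step 2: a convex body.** We may assume $f,g\ne0$. Choose $\tau>0$ such that
$$\tau\Psi(1+f)+\tau^{-1}\Psi(1+g)=2\sqrt{\Psi(1+f)\Psi(1+g)}=:E.$$
Let
$$S=\{(y,z):\ \tau j^*(y/\tau)+\tau^{-1}j^*(\tau z)\le E\}.$$
Apply (4) first to the slices with $z$ fixed, and then to the slices with $y$ fixed. This gives
$$|S|\ge|\{(y,z):\ \tau^{-1}y^2/4+\tau z^2/4\le E\}|=4\pi E.$$
By Young's inequality for convex conjugates, $h_S(f,g)\le\tau j(f)+\tau^{-1}j(g)+E$ pointwise. Therefore $\int_0^{2\pi}h_S(f,g)\,dx\le4\pi E$.

**Step 3.** Let $G'=g$. The curve $(F,G)$ is closed, because $f$ and $g$ have mean zero. Lemma 7 gives $2\sqrt{4\pi E|\mathcal A|}\le4\pi E$, that is, $|\mathcal A|\le\pi E$. Since $\mathcal A=2\pi\langle F,g\rangle$, the lemma follows. ∎

**Proof of Theorem 5.** Convolve $\rho$ and $\sigma$ with a Fejér kernel and mix them with a small multiple of $1$. This does not increase $\Psi$, by Jensen's inequality, and it approximates the densities in $L^1$. So we may assume that they are strictly positive trigonometric polynomials.

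First let $d=1$, and write $\rho=1+f$, $\sigma=1+g$. The function $\rho*\sigma-1=f*g$ has mean zero. So its $L^1$ norm is twice its integral over the set $\{f*g>0\}$. Let $2a$ be the length of this set.

Apply the rearrangement inequality to $\rho$, $\sigma$ and the indicator of this set. With $f^\#=\rho^\#-1$, $g^\#=\sigma^\#-1$ and $F'=f^\#$, we obtain
$$\|f*g\|_1\le2\int_{-a}^af^\#*g^\#\,dm=\frac1\pi\int\big[F(a-y)-F(-a-y)\big]\,g^\#(y)\,dm(y).$$
Each function $y\mapsto-F(\pm a-y)$ has a derivative equimeasurable with $f$. Lemma 8 therefore bounds each of the two integrals by $\sqrt{\Psi(\rho)\Psi(\sigma)}$. This proves the case $d=1$.

For general $d$, define $\iota_N:\mathbb T\to\mathbb T^d$ by $\iota_N(x)=(x,Nx,\dots,N^{d-1}x)$. For large $N$, the map $k\mapsto\sum_ik_iN^{i-1}$ is injective on the union of the spectra of $\rho$ and $\sigma$. Then $\rho\circ\iota_N$ and $\sigma\circ\iota_N$ are densities on $\mathbb T$, and their convolution is $(\rho*\sigma)\circ\iota_N$.

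For every continuous $h$ we have $\int_{\mathbb T}h\circ\iota_N\,dm\to\int_{\mathbb T^d}h\,dm$, since this holds for characters. Apply the one-dimensional inequality and let $N\to\infty$. ∎

We now apply Theorem 5 to the network. Let $V\in L^\infty$ and $\check\sigma(x)=\sigma(-x)$. For every constant $c$,
$$\langle\rho-1,V*(\sigma-1)\rangle=\langle V-c,\ \rho*\check\sigma-1\rangle.$$
Choose $c$ with $\|V-c\|_\infty=\frac12\operatorname{osc}V$. By Theorem 5, the modulus of this expression is at most $\pi^{-1}\operatorname{osc}V\sqrt{\Psi(\rho)\Psi(\sigma)}$. Integrating against $\nu$ gives, whenever $\Lambda_pD\in L^\infty$,
$$|B_p(\rho)|\le\frac{\kappa\|A\|\operatorname{osc}(\Lambda_pD)}{\pi}\,\bar\Psi(\rho).\tag{5}$$

**Proof of Theorem 1(a).** Combine Lemma 6(i), the log-Sobolev inequality, and (5) with $p=2$ and $\Psi=2H$. The result is $\bar H'\le-\alpha\bar H$. ∎

## 4. Fourier inequalities

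**Lemma 9.** Every regular density $\rho$ on $\mathbb T$ satisfies
$$I_2(\rho)\ge\|\rho-1\|_2^2,\qquad I_1(\rho)\ge2\sum_{k\ge1}\sup_{l\ge k}|\hat\rho(l)|^2\ge\|\rho-1\|_2^2.$$

*Proof.* Let $F$ be the mean-zero primitive of $\rho-1$. Since $\int F'F^2\,dm=0$, Wirtinger's inequality gives
$$\int\rho F^2\,dm=\int F^2\,dm\le\|\rho-1\|_2^2.$$
By Cauchy–Schwarz, $\|\rho-1\|_2^2=-\langle\rho',F\rangle\le I_2(\rho)^{1/2}\|\rho-1\|_2$. This proves the first inequality.

For the second, write $\log\rho=2\operatorname{Re}\phi$, where $\phi\in H^1$ has only nonnegative frequencies. Then $u=e^\phi=\sum_{r\ge0}u_re^{irx}$ lies in $H^1$, with $|u|^2=\rho$ and $\sum|u_r|^2=1$. Since $|\partial|\log\rho=2\operatorname{Re}(-i\phi')$,
$$I_1(\rho)=2\operatorname{Re}\int(-iu')\,\bar u\,dm=2\sum_rr|u_r|^2=2\sum_{k\ge1}\sum_{r\ge k}|u_r|^2.$$
On the other hand, $\hat\rho(l)=\sum_ru_{r+l}\bar u_r$. By Cauchy–Schwarz, $|\hat\rho(l)|^2\le\sum_{r\ge k}|u_r|^2$ whenever $l\ge k$. ∎

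The last Cauchy–Schwarz step is the one behind the sharp energy inequality of Gérard and Grellier for the cubic Szegő equation [GG].

**Proof of Theorem 4.** The density $\rho$ is continuous, positive and $2\pi/n$-periodic. Rescaling $x$ reduces the problem to $n=1$.

Let $P_t=e^{-t|\partial|}$ be the Poisson semigroup. Then $\frac d{dt}H(P_t\rho)=-I_1(P_t\rho)$. By convexity of $H$ and the equation for $\rho$,
$$\int_0^tI_1(P_s\rho)\,ds=H(\rho)-H(P_t\rho)\le\langle\rho-P_t\rho,\log\rho\rangle=2\sum_{k\ge1}(1-e^{-tk})\hat V(k)|\hat\rho(k)|^2.$$
By Lemma 9, the left side is at least $2t\sum_k\sup_{l\ge k}e^{-2tl}|\hat\rho(l)|^2$. Divide by $2t$ and let $t\downarrow0$:
$$\sum_{k\ge1}\sup_{l\ge k}|\hat\rho(l)|^2\le\sum_{k\ge1}k\hat V(k)^+|\hat\rho(k)|^2<\infty.$$
Since $k\hat V(k)^+\le1$, each term on the right is at most the corresponding term on the left. So equality holds term by term.

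There is $k_0$ with $k_0\hat V(k_0)<1$. Otherwise $V$ would equal a constant minus $2\log|2\sin(x/2)|$, which is unbounded. Equality at $k_0$ forces $\hat\rho(l)=0$ for all $l\ge k_0$.

Thus $\rho$ and $\log\rho=V*\rho+\text{const}$ are both trigonometric polynomials. This gives an identity $e^{P(z)}=Q(z)$ on $\mathbb C\setminus\{0\}$, with Laurent polynomials $P$ and $Q$. If $P$ were nonconstant, $e^P$ would have an essential singularity at $0$ or $\infty$. Hence $\rho=1$. ∎

Next we pass to higher dimensions.

**Lemma 10.** Let $\sigma$ be a regular density on $\mathbb T^d$ that is $2\pi/n$-periodic in each variable.

(i) For $p\in\{1,2\}$,
$$I_p(\sigma)\ge n^p\sum_{i=1}^d\sum_{l\ne0}\ \sup_{k:\,k_i=l}|\hat\sigma(k)|^2.$$

(ii) For $p\in\{0,1\}$ and every Lipschitz function $\psi$,
$$\|\sigma-1\|_1\le\sqrt{d\,I_p(\sigma)},\qquad|\langle\sigma-1,\Lambda_p\psi\rangle|\le\sqrt{d\,I_p(\sigma)}\,\|\psi\|_{\rm Lip}.$$

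*Proof.* Fix $i$ and write $x=(x_i,y)$. Let $\mathsf E_i$ denote averaging in $x_i$. Put $r(y)=\mathsf E_i\sigma$ and $c_l(y)=\mathsf E_i(\sigma e^{-ilx_i})$, and set
$$Q_i=\int\frac{(\sigma-r)^2}{r}\,dm=\sum_{l\ne0}\int\frac{|c_l|^2}{r}\,dm(y).$$
Apply Lemma 9 to the density $s\mapsto\sigma(s/n,y)/r(y)$. Multiply by $r(y)$, integrate in $y$ and sum over $i$. This yields
$$I_p(\sigma)\ge n^p\sum_iQ_i\qquad(p=1,2).$$
Since $\int r\,dm=1$, Cauchy–Schwarz gives $\int|c_l|^2/r\ge(\int|c_l|)^2\ge|\hat\sigma(k)|^2$ whenever $k_i=l$. This proves (i).

For $p=0$, part (ii) follows from Pinsker's inequality. For $p=1$, Cauchy–Schwarz gives
$$\int\|\sigma(\cdot,y)-r(y)\|_{L^2(\mathbb T)}\,dm(y)\le Q_i^{1/2}.$$
On each slice, $|\partial_i|\psi$ and $\partial_i\psi$ have the same $L^2$ norm. Hence
$$\|\sigma-\mathsf E_i\sigma\|_1\le Q_i^{1/2},\qquad|\langle\sigma-1,|\partial_i|\psi\rangle|\le Q_i^{1/2}\|\partial_i\psi\|_\infty.$$
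Now use $\sigma-1=\sum_i\mathsf E_1\cdots\mathsf E_{i-1}(\sigma-\mathsf E_i\sigma)$ and $\sum_iQ_i^{1/2}\le\sqrt{d\,I_1(\sigma)}$. ∎

**Lemma 11.** Let $\sigma$ be a state whose densities are regular and $2\pi/n$-periodic in each variable. Suppose either that $p=2$ and $\Delta D\in L^\infty$, or that $p=1$ and $\sup_\xi\|\sigma_\xi\|_2<\infty$. If $\Theta_p<\infty$, then
$$B_p(\sigma)\le n^{-p}\,\Theta_p\,\bar I_p(\sigma).$$

*Proof.* First suppose that $D$ is a trigonometric polynomial. Write $\hat\sigma_\xi(k)=f_k(\xi)+ig_k(\xi)$, with $f_k$ and $g_k$ real and bounded. By Parseval's identity and the symmetry of $\nu$,
$$B_p(\sigma)=-\kappa\sum_{k\ne0}\sum_i|k_i|^p\operatorname{Re}\hat D(k)\,\big[(Af_k,f_k)+(Ag_k,g_k)\big].$$
Therefore
$$B_p(\sigma)\le\int\sum_i\sum_{l\ne0}|l|^p\sum_{k:\,k_i=l}\theta_k^+\,|\hat\sigma_\xi(k)|^2\,d\mu.$$
Since $\theta_{-k}=\theta_k$, the claim follows from Lemma 10(i).

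In general, replace $D$ by its Fejér means $D_N$. This does not increase any $\theta_k^+$. The integrands $\langle\sigma_\xi,\Lambda_pD_N*\sigma_\eta\rangle$ converge as $N\to\infty$. They are bounded by $\|\Delta D\|_\infty$ if $p=2$, and by $\|\Lambda_1D\|_2\sup_\xi\|\sigma_\xi\|_2$ if $p=1$. Dominated convergence completes the proof. ∎

**Proof of Theorem 2(a).** Lemma 6(i) and Lemma 11, with $n=1$, give
$$\bar H'\le-(1-\Theta_2)\bar I_2\le-2(1-\Theta_2)\bar H.\qquad∎$$

## 5. From static inequalities to exponential decay

The quantities $I_0$ and $I_1$ do not appear in the entropy identity, so Theorems 1(b) and 2(b) need a further argument. We use the familiar comparison of $\rho_\xi$ with the Gibbs density of its own field. When the degrees are unbounded, these Gibbs densities need not have a uniform log-Sobolev constant. We therefore discard the nodes with a large field and absorb the resulting error.

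**Proposition 12.** Let $\|A\|<\infty$, and let $D$ be even and $2\pi/n$-periodic in each variable. Let $p\in\{0,1\}$ and $\theta<1$. Suppose that
$$B_p(\sigma)\le\theta\,\bar I_p(\sigma)\tag{6}$$
for every state $\sigma$ with the same periodicity and with $\sup_\xi\|\log\sigma_\xi\|_{\rm Lip}<\infty$. Then (1) is GES, with constants depending only on $d$, $b$ and $\theta$.

*Proof.* Set
$$C_0=1+\frac{db}{1-\theta},\qquad M=4bC_0,\qquad C_1=(1+2bC_0e^M)^2.$$

**Step 1: $2\bar H\le C_1\mathcal D$ for every state $\rho$ with regular densities.** Let $X=\|\rho-1\|_{2,1}\le2$, and let $\Omega_M=\{\xi:\|\Phi[\rho]_\xi\|_{\rm Lip}\le M\}$. By (2) and Chebyshev's inequality,
$$\mu(\Omega\setminus\Omega_M)\le b^2X^2/M^2.$$
Define $\sigma_\xi\propto e^{\Phi[\rho]_\xi}$ on $\Omega_M$, and $\sigma_\xi=1$ elsewhere. Then (6) applies to $\sigma$, and $\bar I_p(\sigma)$ is finite.

Split $\Phi[\rho]=\Phi[\sigma]+\Phi[\rho-\sigma]$. By (6), Lemma 10(ii) and (2),
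$$\bar I_p(\sigma)=\int\langle\sigma_\xi-1,\Lambda_p\Phi[\rho]_\xi\rangle\,d\mu\le\theta\,\bar I_p(\sigma)+b\sqrt{d\,\bar I_p(\sigma)}\,\|\rho-\sigma\|_{2,1}.$$
Using Lemma 10(ii) again, we get
$$\|\sigma-1\|_{2,1}\le\sqrt{d\,\bar I_p(\sigma)}\le\frac{db}{1-\theta}\|\rho-\sigma\|_{2,1}.$$
Hence $X\le C_0\|\rho-\sigma\|_{2,1}$.

On $\Omega_M$, the Pinsker and Holley–Stroock inequalities give $\|\rho_\xi-\sigma_\xi\|_1^2\le e^{2M}\mathcal D_\xi$. Elsewhere $\|\rho_\xi-\sigma_\xi\|_1\le2$. Therefore
$$X\le C_0\big(e^M\sqrt{\mathcal D}+2bX/M\big)=C_0e^M\sqrt{\mathcal D}+X/2,$$
and so $X\le2C_0e^M\sqrt{\mathcal D}$. The triangle inequality and (2) give $\bar I_2(\rho)^{1/2}\le\mathcal D^{1/2}+bX$. Thus $2\bar H\le\bar I_2\le C_1\mathcal D$.

**Step 2: $\mathcal F\ge0$ along every solution.** Lemma 6(ii) applies, because $\|\deg\|_2\le\|A\|$. By (2) and Pinsker's inequality,
$$\tfrac12|B_0|\le\tfrac12bX^2\le\min(2b,\ b\bar H).$$
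So $\mathcal F$ is bounded below. By Step 1, $\mathcal F'\le-2\bar H/C_1$, and hence $\int_0^\infty\bar H\,dt<\infty$. Along some sequence of times tending to infinity, $\bar H\to0$ and therefore $\mathcal F\to0$. Since $\mathcal F$ is nonincreasing, it is nonnegative.

**Step 3: a Lyapunov function.** Lemma 6(ii) and (2) give
$$\bar H'\le-\bar I_2+bX\bar I_2^{1/2}\le b^2X^2/4\le b^2\bar H/2.$$
Let $\delta=2/(C_1b^2)$ and $\mathcal L=\mathcal F+\delta\bar H$. Then
$$\mathcal L'\le-\bar H/C_1,\qquad\delta\bar H\le\mathcal L\le(1+b+\delta)\bar H.$$
Gronwall's lemma gives GES with $C=(1+b+\delta)/\delta$ and $c=1/(C_1(1+b+\delta))$. ∎

**Proof of Theorem 1(b).** By (5) with $\Psi=J=I_0$, hypothesis (6) holds with $p=0$, $n=1$ and $\theta=\kappa\|A\|\operatorname{osc}D/\pi$. ∎

**Proof of Theorem 2(b).** By Lemma 11, hypothesis (6) holds with $p=1$ and $\theta=\Theta_1/n$. ∎

## 6. The converse statements

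**Proof of Theorem 2(c).** Fix $k\ne0$ and a real $f\in L^\infty(\mu)$. For small $\varepsilon>0$, let $\rho^\varepsilon$ be the solution starting from
$$1+2\varepsilon f(\xi)\cos(k\cdot x).\tag{7}$$
Its initial entropy is at most $2\varepsilon^2\|f\|_2^2$. Put $q(t,\xi)=\|\rho_\xi^\varepsilon(t)-1\|_1\le2$. By GES and Pinsker's inequality,
$$\|q(t)\|_{L^2(\mu)}^2\le4C\varepsilon^2e^{-ct}\|f\|_2^2.$$

The function $u^\varepsilon(t,\xi)=\varepsilon^{-1}\hat\rho^\varepsilon_\xi(t,k)$ satisfies $u^\varepsilon(0)=f$ and $|u^\varepsilon|\le q/\varepsilon$. By (1),
$$\partial_tu^\varepsilon=-Tu^\varepsilon+R^\varepsilon,\qquad T=|k|^2\big(1+\kappa\hat D(k)A\big),\qquad|R^\varepsilon|\le\varepsilon^{-1}\kappa|k|\,\|\nabla D\|_\infty\,q\,Aq.$$
Uniformly in time, $R^\varepsilon$ is $O(\varepsilon)$ in $L^1(\mu)$ and $O(1)$ in $L^2(\mu)$. It therefore tends weakly to zero in $L^2((0,t)\times\Omega)$.

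By Duhamel's formula, $u^\varepsilon(t)$ converges weakly to $e^{-tT}f$. Hence $\|e^{-tT}f\|_2^2\le4Ce^{-ct}\|f\|_2^2$. By density and complexification, $\|e^{-tT}\|\le C'e^{-ct/2}$. On the other hand, the spectral theorem gives $\|e^{-tT}\|=e^{-t|k|^2(1-\theta_k)}$. Let $t\to\infty$. ∎

**Proof of Theorem 1(c).** If $\Delta D=\operatorname{sign}\cos x_1$, then $\operatorname{osc}(\Delta D)=2$ and $-\hat D(e_1)=2/\pi$. So $\theta_{e_1}=2\kappa\|A\|/\pi$, and $2(1-\theta_{e_1})=\alpha$. Theorems 1(a) and 2(c) give the first claim.

For the second, let $D$ be a Fejér mean of $-\operatorname{sign}\cos x_1$. Then $\operatorname{osc}D\le2$, and $-\hat D(e_1)$ is as close to $2/\pi$ as we wish. Given $\pi'>\pi$, we can therefore choose $D$ and $\kappa$ with $\kappa\|A\|\operatorname{osc}D<\pi'$ and $\theta_{e_1}>1$. By Theorem 2(c), GES fails. ∎

**Proof of Theorem 2(d).** We adapt the standard variational argument for the complete graph [CP, CGPS]. Choose a bounded $f$ with $\|f\|_2=1$ and $-\kappa\hat D(k)(Af,f)>1$. For small $\varepsilon$, the state (7) has
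$$\mathcal F=\varepsilon^2\big(1+\kappa\hat D(k)(Af,f)\big)+O(\varepsilon^3)<0.$$

*The case $\deg\in L^2(\mu)$.* By Lemma 6(ii), every solution starting from this state satisfies
$$0<-2\mathcal F(\rho(0))\le B_0(\rho(t))\le\kappa\|D\|_\infty\|\deg\|_2\sqrt{2\bar H(\rho(t))}.$$
So its entropy stays bounded away from zero.

*The case of an integrable kernel.* Since $B_0$ is bounded on states, a minimizing sequence for $\mathcal F$ has bounded entropy. By the Dunford–Pettis theorem, a subsequence converges weakly in $L^1(\mu\otimes m)$ to a state $\rho$.

The entropy is weakly lower semicontinuous, and $B_0$ is weakly continuous on states. To see the latter, approximate the kernel in $L^1$ by finite sums of products of bounded functions, and approximate $D$ uniformly by trigonometric polynomials. This approximates $B_0$, uniformly on states, by polynomials in finitely many weakly continuous linear functionals. Hence $\rho$ is a minimizer. Since $\mathcal F(\rho)<0$, it is not uniform.

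Let $\sigma_\xi\propto e^{\Phi[\rho]_\xi}$. This state has finite entropy, because $|\log\sigma_\xi|\le2\kappa\|D\|_\infty\deg(\xi)$. Convexity of $H$ gives, as $s\downarrow0$,
$$0\le\mathcal F(\rho+s(\sigma-\rho))-\mathcal F(\rho)\le-s\int H(\rho_\xi|\sigma_\xi)\,d\mu+O(s^2).$$
So $\rho=\sigma$, and $\rho$ is a stationary solution. ∎

## 7. Remarks on scope

**Intrinsic frequencies.** Adding a term $-\omega(\xi)\cdot\nabla\rho_\xi$ to (1) does not change the entropy identity. Theorems 1(a) and 2(a) therefore also hold for the Sakaguchi–Kuramoto model of [KW, Section 4], for every frequency distribution. As there, one includes the frequency in the node label.

**Limitations.** The rates in Theorems 1(b) and 2(b) are explicit, but we do not claim that they are optimal. We do not know whether evenness can be dropped from these two statements. Theorem 4 does not cover the unbounded potentials that [MR] also allow.
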